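\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ed}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short convergence proof for a Lagrangian discretization]{A short convergence proof for a Lagrangian discretization of barotropic fluids and porous media flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

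\begin{abstract}
Gallou\"et, M\'erigot and Natale approximated barotropic fluids and porous media flow by particles driven by the Moreau-Yosida regularization of the internal energy, and estimated the error with respect to smooth solutions. We give a short proof of their two estimates. During each time step we let the exact flow carry the minimizer that defines the regularization, and we use the result as a competitor at the next step. Minimality then serves only to compare two values, and neither optimality conditions nor optimal transport theory are needed. One computation covers both equations. It also improves the time discretization term from $\tau/\eps$ to $(\tau/\eps)^2$, where $\tau$ is the time step and $\eps$ the regularization parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\R^d$ be a compact Lipschitz domain. We consider a fluid of density $\rho\geq 0$ and velocity $u$ which satisfies, on a time interval $[0,T]$,
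\begin{equation}\label{eq:mass}
\partial_t\rho+\dive(\rho u)=0 \ \text{ in } M\,,\qquad u\cdot n_{\partial M}=0 \ \text{ on }\partial M\,,\qquad \rho(0)=\rho_0\,.
\end{equation}
Its internal energy $U:[0,\infty)\to\R$ is continuous, strictly convex, superlinear, and smooth on $(0,\infty)$, and its pressure is $P(r)=rU'(r)-U(r)$. With $D_t\coloneqq\partial_t+u\cdot\nabla$, the balance of forces reads
\begin{equation}\label{eq:force}
\alpha D_tu+\beta u+\nabla U'(\rho)=0\qquad\text{where }\rho>0\,.
\end{equation}
For $(\alpha,\beta)=(1,0)$ this is the barotropic Euler system. For $(\alpha,\beta)=(0,1)$ it is the porous medium equation $\partial_t\rho=\Delta P(\rho)$. We treat the two cases together, and terms multiplied by $\alpha$ are to be omitted when $\alpha=0$. As in \cite{GMN}, we assume throughout that there is $A>0$ with
\begin{equation}\label{eq:pbound}
|P''(r)|\leq A\,U''(r)\qquad\forall\,r>0\,,
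\end{equation}
which holds for $U(r)=r^\gamma/(\gamma-1)$, $\gamma>1$, and for $U(r)=r\log r-r$.

\subsection{Lagrangian formulation}
Let $S_0$ be the support of $\rho_0$ and $m\coloneqq\int_M\rho_0\,\ed x$ its mass. A configuration of the fluid is an element of $\XX\coloneqq L^2_{\rho_0}(S_0;\R^d)$, whose inner product and norm we write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The internal energy of $\sigma\in\XX$ is
\[
\F(\sigma)\coloneqq\int_M U(\sigma_\#\rho_0)\,\ed x
\]
if the pushforward $\sigma_\#\rho_0$ is absolutely continuous and concentrated on $M$, and $+\infty$ otherwise. The exact configuration at time $t$ is the restriction to $S_0$ of the flow $X_t$, defined by $\dot X_t=u(t,X_t)$ and $X_0=\Id$.

\subsection{Space and time discretization}
We recall the scheme of Gallou\"et, M\'erigot and Natale \cite{GMN}. Divide $S_0$ into $N$ cells of diameter at most $h_N$. The maps that are constant on each cell form a subspace $\XX_N\subset\XX$ and describe systems of $N$ particles. Let $\Pi_N$ be the orthogonal projection onto $\XX_N$. The map $\Id_N\coloneqq\Pi_N\Id$ sends each cell to its barycenter, so that $|\Id_N-\Id|\leq h_N$.

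Fix $\eps>0$ and a time step $\tau=T/N_T$, with $N_T\in\mathbb{N}^*$, and let $t_n\coloneqq n\tau$. A \emph{discrete solution} is a curve $X_N:[0,T]\to\XX_N$, of class $C^1$ if $\alpha=1$ and continuous if $\alpha=0$, such that
\begin{equation}\label{eq:scheme}
\alpha\ddot X_N+\beta\dot X_N=-\frac{X_N-\Pi_NY_n}{\eps}\qquad\text{on }(t_n,t_{n+1})\,,\quad 0\leq n<N_T\,.
\end{equation}
Here $Y_n$ is any minimizer in the Moreau-Yosida regularization of $\F$ at $X_N(t_n)$:
\begin{equation}\label{eq:my}
Y_n\in\underset{\sigma\in\XX}{\mathrm{argmin}}\ \frac{\|X_N(t_n)-\sigma\|^2}{2\eps}+\F(\sigma)\,.
\end{equation}
Note that $\F(Y_n)$ is finite, because $\F(\Id)$ is.

The particles can leave $M$, so the error estimates involve an extension of $u$. We give $C^{k,1}(M)$ the trace norm induced by $C^{k,1}(\R^d)$. By Whitney's theorem \cite[Chapter VI, Theorem 4]{Stein}, there is a linear extension operator $C^{k,1}(M)\to C^{k,1}(\R^d)$ whose norm is bounded in terms of $k$ and $d$. We extend $u(t)$ and $\rho_0$ in this way, without changing notation. Any other extension that is continuous in $(t,x)$ and obeys the same bounds would do.

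\subsection{Relation with previous works and convergence results}
The scheme originates in Brenier's approximation of incompressible fluids \cite{Brenier}, which was developed further by Gallou\"et and M\'erigot \cite{GM}. Its convergence was proved in \cite{GMN} by a modulated energy argument in the tradition of Dafermos \cite{Dafermos}. Natale \cite{Natale} adapted that argument to a time-continuous model of interacting Laguerre cells. For recent estimates of a similar kind for kernel-based particle methods, see \cite{GSW}.

The proofs in \cite{GM,GMN,Natale} all use the optimality conditions of the problem that defines the force. In \cite{GMN}, the modulated energy is differentiated with $Y_n$ held fixed. This produces the term $\eps^{-1}\langle X_N(t_n)-Y_n,u(t,Y_n)\rangle$, which is turned into a pressure integral by the Euler-Lagrange equation of \eqref{eq:my} and then regrouped with other terms into a relative pressure. The Euler-Lagrange equation is itself derived from a Wasserstein formulation of \eqref{eq:my}, from Brenier's polar factorization theorem, and from Sarrazin's description of the optimal density \cite{Sarrazin}.

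Our observation is that this term never appears if, in the modulated energy, $Y_n$ is replaced by its image under the exact flow,
\begin{equation}\label{eq:competitor}
\sigma_n(t)\coloneqq X_t\circ X_{t_n}^{-1}\circ Y_n\,,\qquad t\in[t_n,t_{n+1}]\,.
\end{equation}
The proof then rests on three facts.
\begin{enumerate}
\item The densities $\sigma_n(t)_\#\rho_0$ and $\rho(t)$ are carried by the same flow, so their relative energy grows at most exponentially, by a change of variables.
\item Replacing $Y_n$ by $\sigma_n(t)$ changes the force in \eqref{eq:scheme} by $O(\tau/\eps)$.
\item Passing from $\sigma_n(t_{n+1})$ to the minimizer $Y_{n+1}$ cannot increase the modulated energy.
\end{enumerate}
They lead to Theorems 1.1 and 1.2 of \cite{GMN}, in a sharper form. Set
\[
\eta\coloneqq\frac{h_N^2}{\eps}+h_N^2+\eps+\min\Big(\frac{\tau}{\eps},1\Big)^2\,.
\]
In both theorems we suppose that
\begin{equation}\label{eq:data}
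\rho_0\in C^{1,1}(M)\,,\quad\text{and either}\quad\rho_0\geq\rho_{min}>0\quad\text{or}\quad|U'''_+(0)|<\infty\,.
\end{equation}
As in the proofs of \cite{GMN}, the last condition means that $U$ is $C^3$ up to $0$. In that case we set $\rho_{min}\coloneqq0$.

\begin{theorem}\label{th:euler}
Let $(\alpha,\beta)=(1,0)$. Let $(\rho,u)$ be a strong solution of \eqref{eq:mass}--\eqref{eq:force} with $u\in C^1([0,T],C^{2,1}(M,\R^d))$, and assume \eqref{eq:pbound} and \eqref{eq:data}. Then every discrete solution with $X_N(0)=\Id_N$ and $\dot X_N(0)=u(0,\Id_N)$ satisfies
\[
\sup_{t\in[0,T]}\Big(\|\dot X_N(t)-u(t,X_N(t))\|^2+\|X_N(t)-X_t\|^2\Big)\leq C\,m\,\eta\,,
\]
with $C$ determined by $\sup_t(\|u(t)\|_{C^{2,1}}+\|\partial_tu(t)\|_{C^{2,1}})$, $\|\rho_0\|_{C^{1,1}}$, $\rho_{min}$, $U$, $T$ and $d$.
\end{theorem}

\begin{theorem}\label{th:gradient}
Let $(\alpha,\beta)=(0,1)$. Let $\rho$ be a strong solution of \eqref{eq:mass} with $u=-\nabla U'(\rho)$ bounded in $C^{2,1}(M,\R^d)$ uniformly in time, and assume \eqref{eq:pbound} and \eqref{eq:data}. Then every discrete solution with $X_N(0)=\Id_N$ satisfies
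\[
\int_0^T\|\dot X_N(t)-u(t,X_N(t))\|^2\,\ed t+\sup_{t\in[0,T]}\|X_N(t)-X_t\|^2\leq C\,m\,\eta\,,
\]
with $C$ determined by $\sup_t\|u(t)\|_{C^{2,1}}$, $\|\rho_0\|_{C^{1,1}}$, $\rho_{min}$, $U$, $T$ and $d$.
\end{theorem}

\begin{remark}
The bound in \cite{GMN} is $C(h_N^2/\eps+h_N+\eps+\tau/\eps)$, with $h_N$ bounded by a standing assumption. It follows from the above for all $\tau$ and $\eps$, since $h_N^2\lesssim h_N$ and $\min(\theta,1)^2\leq\theta$. The statements in \cite{GMN} leave the dependence on $m$ and $\rho_{min}$ implicit; these enter there through the initial error and through Lemma 4.1. For $\eps=h_N$, the squared error is now $O(h_N)$ as soon as $\tau\lesssim h_N^{3/2}$, instead of $\tau\lesssim h_N^2$.
\end{remark}

What is new here is the use of \eqref{eq:competitor}; the other ingredients have known sources. Up to an additive constant and the substitution of $\sigma_n$ for $Y_n$, our functional is the modulated energy of \cite{GMN} together with its corrector $H^n$, an analogue of which appears in \cite{GM}. The extension of $\rho$ along the flow comes from \cite[Lemma 4.1]{GMN}. Lemma \ref{lem:transport} is an integrated counterpart of the relative pressure bound \cite[Lemma 3.3]{GLT}. Comparing a minimizer with its image under a flow is classical in infinitesimal form \cite{JKO,MMS}, and bounds on the variation of a modulated energy under transport are familiar from mean-field limits \cite{Serfaty}. No result from these works is assumed below.

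\section{Transport of the relative internal energy}

In this section we show that the exact flow keeps close densities close. From now on the hypotheses of one of the two theorems are in force. The flow $X_t$ of the extended field $u$ is then a diffeomorphism of $\R^d$, and the gradients of $X_t$ and $X_t^{-1}$ are bounded and Lipschitz, uniformly in $t$. By Liouville's formula,
\begin{equation}\label{eq:liouville}
\det\nabla X_t=\exp\int_0^t\dive u(s,X_s)\,\ed s\,.
\end{equation}
Equation \eqref{eq:mass} gives\footnote{For a Lipschitz boundary one can argue as follows. By the divergence theorem, any $C^1$ solution $f$ of $\partial_tf+\dive(fu)=0$ on $\R^d$ has constant integral over $M$, that is, $\int_{X_t^{-1}(M)}f(0)=\int_Mf(0)$. As $f(0)$ is arbitrary, $X_t^{-1}(M)$ and $M$ differ by a null set. Each is the closure of its interior, so they are equal.} $X_t(M)=M$ and $\rho(t,X_t)\det\nabla X_t=\rho_0$ on $M$.

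The relative internal energy of a density $\mu$ on $M$ with respect to $\rho(t)$ is
\[
\UU(\mu|\rho(t))\coloneqq\int_MU(\mu|\rho(t))\,\ed x\,,\qquad U(r|q)\coloneqq U(r)-U(q)-U'(q)(r-q)\geq0\,.
\]
It is well defined in $[0,\infty]$, since by \eqref{eq:data} $\rho$ can vanish only if $U'$ is continuous at $0$.

\begin{lemma}\label{lem:transport}
Let $\mu(t)=X_{t\#}\mu_0$, where $\mu_0\in L^1(M)$ is nonnegative, and let $D\coloneqq\|\dive u\|_\infty$. Then $f(t)\coloneqq\UU(\mu(t)|\rho(t))$ satisfies
\[
f(t)\leq e^{AD|t-s|}f(s)\qquad\forall\,s,t\in[0,T]\,.
\]
In particular, if $f$ is finite at one time, then it is Lipschitz and $f'\leq ADf$ a.e.
\end{lemma}

\begin{proof}
Since $P'(r)=rU''(r)$, assumption \eqref{eq:pbound} says that $|rP''(r)|\leq AP'(r)$. Integrating in the variable $\log r$ gives $P'(r/J)\leq e^{A|\log J|}P'(r)$ for all $r,J>0$. After division by $r$, this states that $r\mapsto e^{A|\log J|}U(r)-JU(r/J)$ has a nonnegative second derivative. This function therefore lies above its tangent at $q$, which means that
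\begin{equation}\label{eq:scaling}
J\,U\Big(\frac rJ\,\Big|\,\frac qJ\Big)\leq e^{A|\log J|}\,U(r|q)\,.
\end{equation}
Now let $J$ be the Jacobian determinant of $X_t\circ X_s^{-1}$, so that $|\log J|\leq D|t-s|$ by \eqref{eq:liouville}. This map preserves $M$, and it pushes $\mu(s)$ to $\mu(t)$ and $\rho(s)$ to $\rho(t)$. A change of variables and \eqref{eq:scaling} yield
\[
f(t)=\int_MJ\,U\Big(\frac{\mu(s)}J\,\Big|\,\frac{\rho(s)}J\Big)\,\ed x\leq e^{AD|t-s|}f(s)\,.\qedhere
\]
\end{proof}

\section{Modulated energy}

We now modify the functional in \eqref{eq:my} so that it measures a distance to the exact solution, without changing its minimizers. For this we need to evaluate $U'(\rho)$ at the particles, which may lie outside $M$.

\begin{lemma}\label{lem:phi}
There are a function $\phi\in C^1([0,T]\times\R^d)$ equal to $U'(\rho)$ on $[0,T]\times M$, and a constant $L\geq1$ determined by the same quantities as $C$ in the theorems, such that $|u|,|\dive u|,|\phi|\leq L$ and the functions
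\[
u\,,\qquad\phi\,,\qquad D_t\phi\,,\qquad R\coloneqq\alpha D_tu+\beta u+\nabla\phi
\]
are $L$-Lipschitz on $\R^d$ at all times.
\end{lemma}

\begin{proof}
Define $\rho$ on all of $\R^d$ by $\rho(t,X_t)\det\nabla X_t=\rho_0$. By \eqref{eq:liouville}, this function is $C^1$, is bounded in $C^{1,1}$ in space, and satisfies $D_t\rho=-\rho\dive u$. On $M$ it takes values in the interval $[e^{-DT}\rho_{min},e^{DT}\|\rho_0\|_\infty]$, where $U'$ is $C^2$. Choose $g\in C^2_c(\R)$ equal to $U'$ on this interval, and set $\phi\coloneqq g(\rho)$. Then $\phi$, $\nabla\phi=g'(\rho)\nabla\rho$ and $D_t\phi=-g'(\rho)\rho\dive u$ are bounded and Lipschitz in space. So is $D_tu$ when $\alpha=1$.
\end{proof}

\begin{definition}[Modulated potential energy]
For $z,y\in\R^d$, and for $Z,\sigma\in\XX$ such that $\sigma_\#\rho_0$ is a density on $M$, let
\begin{align*}
c(t,z,y)&\coloneqq\frac{|z-y|^2}{2\eps}+\phi(t,y)-\phi(t,z)+2L^2\eps\,,\\
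\G(t,Z,\sigma)&\coloneqq\int_{S_0}c(t,Z,\sigma)\,\rho_0\,\ed x+\UU(\sigma_\#\rho_0|\rho(t))\,.
\end{align*}
\end{definition}

The constant $2L^2\eps$ makes $c$ positive. Indeed, with $b\coloneqq|z-y|^2/(4\eps)+L^2\eps$, we have $|c-2b|\leq L|z-y|\leq b$, and hence
\begin{equation}\label{eq:cbounds}
L|z-y|\leq b\leq c\leq3b\,.
\end{equation}
Moreover, since $U(r|q)=U(r)-U'(q)r+P(q)$, the two integrals of $\phi(t,\sigma)$ in $\G$ cancel:
\[
\G(t,Z,\sigma)=\frac{\|Z-\sigma\|^2}{2\eps}+\F(\sigma)+\Big[\int_MP(\rho(t))\,\ed x-\int_{S_0}\phi(t,Z)\rho_0\,\ed x+2L^2m\eps\Big]\,.
\]
The bracket does not depend on $\sigma$. Thus \eqref{eq:my} says that
\begin{equation}\label{eq:minimal}
\G(t_n,X_N(t_n),Y_n)\leq\G(t_n,X_N(t_n),\sigma)\qquad\text{for every such }\sigma\,.
\end{equation}

\begin{definition}[Modulated energy]
Denote the velocity and position errors by
\[
w(t)\coloneqq\dot X_N(t)-u(t,X_N(t))\in\XX_N\,,\qquad\xi(t)\coloneqq X_N(t)-X_t\in\XX\,.
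\]
For $t\in[t_n,t_{n+1})$, and with $\sigma_n$ given by \eqref{eq:competitor}, let
\[
G(t)\coloneqq\G(t,X_N(t),\sigma_n(t))\,,\qquad E(t)\coloneqq G(t)+\frac\alpha2\|w(t)\|^2+\frac12\|\xi(t)\|^2\,.
\]
\end{definition}

\section{Convergence of the fully discrete scheme}

\begin{proof}[Proof of Theorems \ref{th:euler} and \ref{th:gradient}]
The first two steps take place on an interval $(t_n,t_{n+1})$. We omit the time argument of $u$, $\phi$ and $R$.

\medskip\noindent\textbf{Step 1: Time derivative of the potential energy.}
Fix a point of $S_0$, and let $z(t)$ and $y(t)$ be its images under $X_N(t)$ and $\sigma_n(t)$. Then $\dot z=u(z)+w$ and $\dot y=u(y)$, so
\[
\frac{\ed}{\ed t}c(t,z,y)=\Big(\frac{z-y}\eps-\nabla\phi(z)\Big)\cdot w+\frac{(z-y)\cdot(u(z)-u(y))}\eps+D_t\phi(y)-D_t\phi(z)\,.
\]
By \eqref{eq:cbounds}, the last three terms add up to at most $L|z-y|^2/\eps+L|z-y|\leq5Lc$. All terms are bounded, and we integrate against $\rho_0$. The other part of $G$ is $\UU(\sigma_n(t)_\#\rho_0|\rho(t))$, which is finite at $t_n$, and Lemma \ref{lem:transport} applies to it with $\mu_0=(X_{t_n}^{-1}\circ Y_n)_\#\rho_0$. Hence $t\mapsto\G(t,X_N(t),\sigma_n(t))$ is Lipschitz on $[t_n,t_{n+1}]$, and almost everywhere
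\begin{equation}\label{eq:potential}
\frac{\ed G}{\ed t}\leq\Big\langle\frac{X_N-\sigma_n}\eps-\nabla\phi(X_N),w\Big\rangle+(A+5)L\,G\,.
\end{equation}

\medskip\noindent\textbf{Step 2: Time derivative of the velocity and position errors.}
The chain rule, the scheme \eqref{eq:scheme} and the definition of $R$ give
\[
\alpha\dot w+\beta w=-\frac{X_N-\Pi_NY_n}\eps+\nabla\phi(X_N)-R(X_N)-\alpha\,(w\cdot\nabla)u(X_N)\,.
\]
By \eqref{eq:force}, $R(X_t)=0$ holds $\rho_0$-a.e., so $\|R(X_N)\|\leq L\|\xi\|$. We take the inner product with $w$. The projection drops out because $w\in\XX_N$, and we get
\begin{equation}\label{eq:kinetic}
\frac{\ed}{\ed t}\frac\alpha2\|w\|^2+\beta\|w\|^2\leq-\Big\langle\frac{X_N-Y_n}\eps-\nabla\phi(X_N),w\Big\rangle+L\|\xi\|\|w\|+\alpha L\|w\|^2\,.
\end{equation}
Since $\dot\xi=w+u(X_N)-u(X_t)$, we also have
\begin{equation}\label{eq:position}
\frac{\ed}{\ed t}\frac12\|\xi\|^2\leq\|\xi\|\|w\|+L\|\xi\|^2\,.
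\end{equation}

\medskip\noindent\textbf{Step 3: Gr\"onwall's argument.}
We add \eqref{eq:potential}, \eqref{eq:kinetic} and \eqref{eq:position}. The two inner products combine into $\eps^{-1}\langle Y_n-\sigma_n,w\rangle$. As $\sigma_n$ starts from $Y_n$ and moves with speed at most $L$, we have $\|Y_n-\sigma_n\|\leq L\sqrt m\,\tau$. Therefore
\[
\frac{\ed E}{\ed t}+\beta\|w\|^2\leq\Big(L\sqrt m\,\frac\tau\eps+2L\|\xi\|\Big)\|w\|+(A+5)L\,E\,.
\]
By Young's inequality, the first term on the right is at most $L^2m\tau^2/\eps^2+4L^2\|\xi\|^2+\frac12\|w\|^2$. Using $\alpha+\beta=1$, we obtain
\[
\frac{\ed E}{\ed t}+\frac\beta2\|w\|^2\leq KE+L^2m\frac{\tau^2}{\eps^2}\,,\qquad K\coloneqq(A+13)L^2\,.
\]
At each $t_n$ with $0<n<N_T$, both $\alpha w$ and $\xi$ are continuous, and \eqref{eq:minimal} with $\sigma=\sigma_{n-1}(t_n)$ gives $G(t_n)\leq G(t_n^-)$. So $E$ can only jump downwards, and Gr\"onwall's lemma applies on the whole of $[0,T)$:
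\begin{equation}\label{eq:gronwall}
E(t)+\frac\beta2\int_0^t\|w\|^2\,\ed s\leq e^{KT}\Big(E(0)+TL^2m\frac{\tau^2}{\eps^2}\Big)\,.
\end{equation}
At time $0$ we have $\alpha w=0$ and $|\xi|\leq h_N$. By \eqref{eq:minimal} with $\sigma=\Id$, and by \eqref{eq:cbounds},
\[
E(0)\leq\G(0,\Id_N,\Id)+\frac{mh_N^2}2\leq3m\Big(\frac{h_N^2}{4\eps}+L^2\eps\Big)+\frac{mh_N^2}2\,.
\]
Since $G\geq0$, this proves both theorems when $\tau\leq\eps$. The time $t=T$ is reached by continuity.

\medskip\noindent\textbf{Step 4: Large time steps.}
If $\tau>\eps$, then $\eta\geq1$ and a stability bound is enough. Testing \eqref{eq:scheme} with $\dot X_N$ shows that
\[
\frac\alpha2\|\dot X_N(t)\|^2+\beta\int_0^t\|\dot X_N\|^2\,\ed s+\frac{\|X_N(t)-Y_n\|^2}{2\eps}+\F(Y_n)
\]
is constant on $[t_n,t_{n+1})$. By \eqref{eq:my}, it does not increase from one interval to the next, and its initial value is at most $mL^2/2+mh_N^2/(2\eps)+\F(\Id)$. By convexity of $U$,
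\[
\F(\Id)-\F(Y_n)\leq\int_{S_0}\big(\phi(0,\Id)-\phi(0,Y_n)\big)\rho_0\,\ed x\leq2Lm\,.
\]
Hence $\alpha\|\dot X_N(t)\|^2+\beta\int_0^t\|\dot X_N\|^2\,\ed s\leq Cm\eta$ for all $t$. Both theorems follow, because $\|w\|\leq\|\dot X_N\|+L\sqrt m$ and $\|\xi(t)\|\leq\sqrt m\,(h_N+LT)+\int_0^T\|\dot X_N\|\,\ed s$.
\end{proof}

\begin{remark}
Since $\sigma_n(t_n)=Y_n$, estimate \eqref{eq:gronwall} also bounds $\UU(Y_{n\#}\rho_0|\rho(t_n))$ and $\|X_N(t_n)-Y_n\|^2/(4\eps)$. The reconstructed density is therefore controlled too, as it is in \cite{GMN}.
\end{remark}

\begin{remark}
Because no optimality condition is used, problem \eqref{eq:my} need not be solved exactly. If each $Y_n$ attains the infimum up to an error $\kappa$, then \eqref{eq:minimal} holds up to $\kappa$, and the final estimates acquire the additional term $CN_T\kappa$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Brenier}
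Y.~Brenier.
\newblock Derivation of the Euler equations from a caricature of Coulomb interaction.
\newblock {\em Comm. Math. Phys.}, 212:93--104, 2000.

\bibitem{Dafermos}
C.~M. Dafermos.
\newblock The second law of thermodynamics and stability.
\newblock {\em Arch. Ration. Mech. Anal.}, 70:167--179, 1979.

\bibitem{GM}
T.~O. Gallou\"et and Q.~M\'erigot.
\newblock A Lagrangian scheme \`a la Brenier for the incompressible Euler equations.
\newblock {\em Found. Comput. Math.}, 18:835--865, 2018. arXiv:1605.00568.

\bibitem{GMN}
T.~O. Gallou\"et, Q.~M\'erigot, and A.~Natale.
\newblock Convergence of a Lagrangian discretization for barotropic fluids and porous media flow.
\newblock {\em SIAM J. Math. Anal.}, 54(3), 2022. Statement numbers refer to arXiv:2105.12605.

\bibitem{GLT}
J.~Giesselmann, C.~Lattanzio, and A.~E. Tzavaras.
\newblock Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics.
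\newblock {\em Arch. Ration. Mech. Anal.}, 223:1427--1484, 2017.

\bibitem{GSW}
P.~Gwiazda, J.~Skrzeczkowski, and J.~Wo\'znicki.
\newblock Convergence rates for smoothed particle hydrodynamics (SPH) with nonlinear pressure.
\newblock arXiv:2611.17151, 2026.

\bibitem{JKO}
R.~Jordan, D.~Kinderlehrer, and F.~Otto.
\newblock The variational formulation of the Fokker-Planck equation.
\newblock {\em SIAM J. Math. Anal.}, 29:1--17, 1998.

\bibitem{MMS}
D.~Matthes, R.~J. McCann, and G.~Savar\'e.
\newblock A family of nonlinear fourth order equations of gradient flow type.
\newblock {\em Comm. Partial Differential Equations}, 34:1352--1397, 2009.

\bibitem{Natale}
A.~Natale.
\newblock Gradient flows of interacting Laguerre cells as discrete porous media flows.
\newblock arXiv:2304.05069, 2023.

\bibitem{Sarrazin}
C.~Sarrazin.
\newblock Lagrangian discretization of variational mean field games.
\newblock {\em SIAM J. Control Optim.}, 60(3), 2022.

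\bibitem{Serfaty}
S.~Serfaty.
\newblock Mean field limit for Coulomb-type flows (with an appendix by M.~Duerinckx and S.~Serfaty).
\newblock {\em Duke Math. J.}, 169:2887--2935, 2020.

\bibitem{Stein}
E.~M. Stein.
\newblock {\em Singular Integrals and Differentiability Properties of Functions}.
\newblock Princeton University Press, 1970.

\end{thebibliography}

\end{document}
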